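# Nonnegative harmonic functions of Lévy processes in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the generator of a Lévy process in $\mathbb R^d$ and let $H$ be a half-space. For a constant $q\ge0$ and a positive measure $\sigma$, we find all nonnegative distributional solutions of $qu-Lu=\sigma$ in $H$ that vanish outside $H$. We assume only that the process is non-lattice and can leave $H$. Every solution is, in a unique way, the sum of a Green potential, a Poisson integral of a boundary measure, and a mixture of exponentially tilted renewal functions. This identifies the minimal harmonic functions of the half-space without any hypothesis of symmetry, scaling, absolute continuity, moments or growth. We also recover the boundary measure as a trace and deduce a Liouville theorem.

## 1. Introduction and main results

By the classical theorem of Herglotz and Riesz, a nonnegative harmonic function in $H=\{x\in\mathbb R^d:x_d>0\}$ is the Poisson integral of a measure on $\partial H$ plus a multiple of $x_d$. One may ask what becomes of this theorem when Brownian motion is replaced by a general Lévy process. In the whole space, the nonnegative harmonic functions were classified by Grzywny and Kwaśnicki [12]. In a half-space of dimension $d\ge2$, the known results concern jump processes that satisfy a boundary Harnack inequality, or lattice walks with exponential moments. For a general Lévy process even the interior Harnack inequality fails, and there may be no Green function.

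In this paper we answer the question for every non-lattice Lévy process that can leave $H$. We first define the solutions and the kernels that appear in the answer.

### 1.1. Solutions in the half-space

Let $X$ be a Lévy process in $\mathbb R^d$, $d\ge1$, started at $0$. Denote its Lévy measure by $\Pi$ and its exponent by $\Psi$, so that $\mathbf E e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. Let $L$ and $L^*$ be the generators of $X$ and $-X$. We write $x=(x',x_d)$ and denote the last coordinate of $X$ by $Z$. Our standing assumptions are
$$\Psi(\xi)\ne0\quad\text{for }\xi\neq0,\qquad\qquad \mathbf P(Z_1<0)>0. \tag{1.1}$$
The first says that $X$ does not live on a proper closed subgroup of $\mathbb R^d$. The second says that $Z$ is not nondecreasing.

Measures are positive unless stated otherwise. A measure is *Radon on $E$* if it is finite on compact subsets of $E$. Measures on $H$ are extended by zero to $\mathbb R^d$.

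Fix $q\ge0$ and a Radon measure $\sigma$ on $H$. A *solution* is a Radon measure $u$ on $H$ such that
$$\int_H (q\varphi-L^*\varphi)\,du=\int_H\varphi\,d\sigma\qquad\text{for all }\varphi\in C_c^\infty(H), \tag{1.2}$$
with an absolutely convergent integral on the left. It suffices to test with $\varphi\ge0$. A function $u$ is identified with the measure $u(x)\,dx$. When $\sigma=0$ we call $u$ *harmonic*. No further condition is imposed near $\partial H$ or at infinity.

### 1.2. The ladder semigroups

For a measure $\rho$ on $\mathbb R^d$ put $\tilde\rho(z):=\int e^{-z\cdot y}\rho(dy)$. Set $I^\downarrow:=(-\infty,0]$ and $I^\uparrow:=(0,\infty)$. For $p>0$ and $\bullet\in\{\downarrow,\uparrow\}$, the Wiener–Hopf factors are
$$\kappa_p^\bullet(\xi):=\exp\left(\int_0^\infty \mathbf E\big[e^{-t}-e^{-pt+i\xi\cdot X_t};\,Z_t\in I^\bullet\big]\frac{dt}t\right),\qquad \kappa_0^\bullet:=\lim_{p\downarrow0}\kappa_p^\bullet . \tag{1.3}$$
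For every $p\ge0$ there is a convolution semigroup of sub-probability measures $(\pi_t^{\bullet,p})_{t\ge0}$ with $\tilde\pi_t^{\bullet,p}(i\xi)=e^{-t\kappa_p^\bullet(\xi)}$; see Lemma 2.1. It describes the position of $-X$ at the descending or ascending ladder times of $Z$, with killing at rate $p$. We omit the index $p$ when $p=q$, and set
$$K:=\int_0^\infty\pi_t^\downarrow\,dt,\qquad J:=\int_0^\infty\pi_t^\uparrow\,dt,\qquad V(r):=K(\{y:y_d<r\}).$$
The measure $K$ is carried by $\overline H$, the measure $J$ is carried by $-\overline H$, and $V$ is the renewal function of the descending ladder heights of $Z$. We also put
$$G\sigma:=K*\big((J*\sigma)|_H\big).$$

We say that the boundary is *regular* if
$$\int_0^1\mathbf P(Z_t<0)\,\frac{dt}t=\infty .$$
By Rogozin's criterion ([21], §47), this means that $Z$ enters $(-\infty,0)$ immediately.

Finally, let $\psi(\lambda):=\log\mathbf Ee^{\lambda\cdot X_1}$. When $\psi(\lambda)<\infty$, let $\mathbf P^\lambda$ be the Esscher transform, which has density $e^{\lambda\cdot X_t-t\psi(\lambda)}$ up to time $t$. Define
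$$\Lambda:=\Big\{\lambda\in\mathbb R^d:\ \psi(\lambda)=q,\ \int_1^\infty\mathbf P^\lambda(Z_t>0)\frac{dt}t=\infty\Big\},\qquad h_\lambda(x):=\int_{\{y_d<x_d\}}e^{\lambda\cdot(x-y)}K(dy).$$
The integral condition means that $\limsup_t Z_t=+\infty$ under $\mathbf P^\lambda$ ([21], §48). We shall see that $h_\lambda(x)$ is a constant multiple of $e^{\lambda\cdot x}V^\lambda(x_d)$, where $V^\lambda$ is the renewal function under $\mathbf P^\lambda$, without killing.

### 1.3. The representation theorem

**Theorem 1.1.** *Assume (1.1). A Radon measure $u$ on $H$ solves (1.2) if and only if*
$$u=G\sigma+K*\beta+\int_\Lambda h_\lambda\,m(d\lambda), \tag{1.4}$$
*where $\beta$ and $m$ are Radon measures on $\mathbb R^d$ carried by $\partial H$ and $\Lambda$ respectively, and $\beta=0$ if the boundary is not regular. The pair $(\beta,m)$ is determined by $u$.*

In particular, a solution exists if and only if $G\sigma$ is Radon on $H$, and then $G\sigma$ is the smallest solution. Because the representation is unique, the extreme rays of the cone of harmonic $u$ are generated exactly by

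- the functions $h_\lambda$, $\lambda\in\Lambda$;
- in the regular case, the translates $K*\delta_z$, $z\in\partial H$.

Thus the minimal Martin boundary is $\partial H\sqcup\Lambda$ in the regular case and $\Lambda$ otherwise.

For $L=\Delta$ and $q=0$ we have $\Lambda=\{0\}$ and, up to constants, $K=x_d|x|^{-d}dx$ and $h_0=x_d$. This is the classical theorem. In general $K$ need not have a density, which is why we work with measures.

The proof removes the two Wiener–Hopf factors one after the other. At a descending ladder time $Z$ is at its running minimum, so a path that is in $H$ at such a time has never left $H$. Optional stopping at these times therefore gives a convolution inequality on the whole of $\mathbb R^d$, from which we obtain $u=K*v$ with $v\ge0$ (Section 3). Inside $H$, the measure $v$ solves the equation of the ascending ladder process. This process never leaves $H$, and its equation can be solved by the method of Choquet and Deny (Section 4). In both steps positivity takes the place of growth estimates.

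**Remark 1.2.** Nonnegative exterior data are covered, since their contribution through the jumps of $X$ can be added to $\sigma$.

Neither assumption in (1.1) can simply be dropped. If $\Psi(\xi)=0$ for some $\xi\ne0$, a harmonic $u$ may be multiplied by $1+\cos(\xi\cdot x)$. For the second assumption, take $d=2$ and
$$Lu=\partial_1^2u+\int_1^2\big(u(x_1,x_2+s)-u(x)\big)\,ds.$$
Then $e^{x_1}f(x_2)$ solves $Lu=0$ in $H$ for every bounded $f\ge0$ that vanishes outside $(0,1)$.

### 1.4. The boundary trace and a Liouville theorem

The measure $\beta$ can be read off from the behaviour of $u$ near the boundary.

**Theorem 1.3.** *Let $u$ be a solution, written as in (1.4). For every $\varphi\in C_c(\mathbb R^{d-1})$,*
$$\lim_{\varepsilon\downarrow0}\frac1{V(\varepsilon)}\int_{\{0<x_d<\varepsilon\}}\varphi(x')\,u(dx)=\int_{\partial H}\varphi(z')\,\beta(dz).$$

In the next statement the function may change sign.

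**Corollary 1.4.** *Let $q=0$ and suppose that $\Lambda=\{0\}$, which holds whenever $X$ is symmetric or has mean zero. Let $u$ be a locally integrable function on $H$ that satisfies (1.2) with $\sigma=0$, and suppose that $u(x)\ge-C(1+V(x_d))$ for some $C\ge0$. Assume one of the following:*

1. *$u(x)\to0$ as $x$ tends to any point of $\partial H$;*
2. *$u$ is bounded near every point of $\partial H$, and $V(\varepsilon)/\varepsilon\to\infty$ as $\varepsilon\downarrow0$.*

*Then $u(x)=cV(x_d)$ almost everywhere, for some $c\in\mathbb R$.*

### 1.5. Earlier work and the origin of the tools

In dimension one, Silverstein [22] classified harmonic and invariant functions on the half-line by means of ladder variables, under an absolute continuity condition. Doney [9] treated random walks on $\mathbb Z$. Alili and Doney [1] studied the space-time problem and compared the boundary of a killed walk with that of its ladder process. Ignatiouk-Robert [13] found the Martin boundary of a half-space of $\mathbb Z^d$ for walks with nonzero mean and all exponential moments. Her minimal functions are the lattice counterparts of the $h_\lambda$; see also [14] for a ladder-height approach in semigroups. The transform by $h_0$ is the process conditioned to stay in $H$, studied in [15].

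For jump processes in $\mathbb R^d$, Martin representations are known for the isotropic stable process [5], for classes of subordinate Brownian motions [17, 18], and for other processes with regular jump densities [16]. These results rest on boundary Harnack inequalities, and several of them allow much more general domains than ours. That method does not extend to arbitrary Lévy processes: Harnack's inequality already fails for stable processes with independent coordinates [2]. To our knowledge, the general half-space problem was open.

A second line of work concerns Liouville theorems under a growth condition, which are a main tool for proving boundary regularity. Stable operators are treated in [20] and [8]. Recently Grube and Ros-Oton [11] used a Fourier-analytic Wiener–Hopf argument to cover all symmetric operators with $\Psi(\xi)\asymp|\xi|^{2s}$, for continuous solutions of growth $O(|x|^{2s-\varepsilon})$. For nonnegative solutions, Theorem 1.1 removes the symmetry, the comparability, the continuity and the growth bound. For solutions that change sign, neither their theorem nor Corollary 1.4 contains the other.

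Several of our tools are known, and we prove the versions we need.

- The multidimensional factorization by random walk approximation, and the expression of the Green operator through its factors, are in the work of Tamura and Tanaka [23, 24].
- Proposition 3.2 is a case of the Riesz decomposition for convolution semigroups [3].
- Lemma 2.5 is the extreme point argument of Choquet and Deny [7]; see [6] for semigroups.
- The use of the exit law of a ball to avoid integrability assumptions is taken from [12].

### 1.6. Outline of the paper

- Section 2 gathers the facts about ladder semigroups and convolution equations.
- Section 3 shows that every solution is a potential $K*v$, and finds the equation for $v$.
- Section 4 solves that equation and proves Theorem 1.1.
- Section 5 proves Theorem 1.3 and Corollary 1.4.
- Appendix A constructs the ladder semigroups.
- Appendix B gives the extreme point argument.

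## 2. Some preliminary facts

For a function $\varphi$ and a measure $\rho$ we write $\varphi_\rho(x):=\int\varphi(x+y)\rho(dy)$, so that $\int\varphi_\rho\,dw=\int\varphi\,d(\rho*w)$.

### 2.1. Convolution semigroups and the exit from a ball

A weakly continuous convolution semigroup of sub-probability measures has the form $\rho_t=e^{-kt}\mathbf P(Y_t\in\cdot)$, where $Y$ is a Lévy process and $k\ge0$. Write
$$\tilde\rho_t(i\xi)=e^{-t\kappa(\xi)},\qquad R_t:=\int_0^t\rho_s\,ds,\qquad U:=\int_0^\infty\rho_s\,ds .$$
Let $A$ be the generator of the operators $g\mapsto g_{\rho_t}$. If $g$ and its first two derivatives belong to $C_0(\mathbb R^d)$, then
$$g-g_{\rho_t}=(-Ag)_{R_t}. \tag{2.1}$$
If $0\le\varphi\in C_c^\infty$, then $A\varphi\ge0$ outside the support of $\varphi$.

Fix $r>0$. Let $T$ be the minimum of an independent standard exponential time and the exit time of $Y$ from the ball of radius $r$ about $0$. Set
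$$\mu:=\mathbf E\big[e^{-kT}\delta_{Y_T}\big],\qquad \gamma:=\mathbf E\int_0^Te^{-kt}\delta_{Y_t}\,dt .$$
We call $(\mu,\gamma)$ the *exit pair* of $(\rho_t)$ of radius $r$. The measure $\gamma$ is nonzero and is carried by the closed ball of radius $r$. It equals the part of $\mu$ where the exponential time comes first, so $\gamma\le\mu$.

Optional stopping gives $1-\tilde\mu(i\xi)=\kappa(\xi)\tilde\gamma(i\xi)$. Comparing Fourier transforms, we obtain
$$-A(\varphi_\gamma)=\varphi-\varphi_\mu\quad(\varphi\in C_c^\infty),\qquad\qquad \gamma+\mu*R_t=R_t+\gamma*\rho_t . \tag{2.2}$$
The strong Markov property at successive copies of $T$ gives
$$U=\sum_{n\ge0}\mu^{*n}*\gamma=\gamma+\mu*U. \tag{2.3}$$

We need two more properties.

**(E1)** *Suppose that $(\rho_t)$ is carried by $\overline H$ or by $-\overline H$, and that $\rho_t(\partial H)=0$ for all $t>0$. Then $\mu(\partial H)=0$.*

Indeed, the last coordinate of $Y$ is monotone and leaves $0$ immediately, while $T>0$.

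**(E2)** *Let $z=\lambda+i\xi$. If $\tilde\mu(\lambda)<\infty$, $\tilde\mu(z)=1$ and $\tilde\gamma(z)\neq0$, then $\tilde\rho_t(\lambda)<\infty$ and $\tilde\rho_t(z)=1$ for all $t$.*

Indeed, a jump longer than $2r$ takes $Y$ out of the ball. By the compensation formula, $\mu\ge\gamma*(\Pi_Y|_{\{|y|>2r\}})$, where $\Pi_Y$ is the Lévy measure of $Y$. Hence $\int_{|y|>2r}e^{-\lambda\cdot y}\Pi_Y(dy)<\infty$, which is equivalent to $\tilde\rho_t(\lambda)<\infty$ ([21], Theorem 25.17). Now transform the second identity in (2.2) at $z$.

### 2.2. Properties of the ladder semigroups

The next three lemmas are proved in Appendix A.

**Lemma 2.1.** *The semigroups $\pi^{\bullet,p}$, $p\ge0$, exist and are weakly continuous, and $\pi_t^{\bullet,p}$ increases to $\pi_t^\bullet$ as $p\downarrow q$. Moreover, for $t>0$:*

*(a) $\kappa^\downarrow\kappa^\uparrow=q+\Psi$.*

*(b) $\pi_t^\downarrow$ is carried by $\overline H$ and $\pi_t^\downarrow(H)>0$. One has $\pi_t^\downarrow(\partial H)=0$ if and only if the boundary is regular.*

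*(c) $\pi_t^\uparrow$ is carried by $-\overline H$. Its restriction to $\partial H$ is $e^{-bt}\delta_0$, for a constant $b\in[1,\infty]$.*

**Lemma 2.2.** *Suppose that $\psi(\theta)\le q$. Up to a linear change of time, $e^{-\theta\cdot y}\pi_t^\bullet(dy)$ is the corresponding ladder semigroup under $\mathbf P^\theta$, with killing rate $q-\psi(\theta)$.*

**Lemma 2.3.** *Let $f\ge0$ be continuous on $\mathbb R^d$, let $x_d>a$, and put $\tau:=\inf\{t:x_d+Z_t\le a\}$. Suppose that*
$$\mathbf E\big[e^{-qT}f(x+X_T);\,T<\tau\big]\le f(x)\qquad\text{for every stopping time }T. \tag{2.4}$$
*Then $\int_{\{x_d-y_d>a\}}f(x-y)\,\pi_t^\downarrow(dy)\le f(x)$ for all $t$.*

By parts (b) and (c) of Lemma 2.1, $\int e^{-|y_d|}\pi_t^\bullet(dy)=e^{-c_\bullet t}$ with $c_\bullet>0$. Hence $V$ is finite, $K$ and $J$ are Radon on $\mathbb R^d$, and $\pi_t^\bullet\to0$ vaguely as $t\to\infty$.

Let $A^\downarrow$ and $A^\uparrow$ be the generators of the two semigroups. For $g$ as in (2.1),
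$$(-A^\downarrow g)_K=g,\qquad (-A^\uparrow g)_J=g, \tag{2.5}$$
where each identity holds provided the function in parentheses is nonpositive outside a compact set. To see this, let $t\to\infty$ in (2.1). The positive part of that function is bounded and compactly supported, so it is integrable. Monotone convergence applies to the negative part.

### 2.3. The exponentials of the ascending semigroup

**Lemma 2.4.** *Let $\lambda\in\mathbb R^d$. Then $\tilde\pi_t^\uparrow(\lambda)=1$ for all $t$ if and only if $\lambda\in\Lambda$. In this case $h_\lambda$ is locally bounded, and $\tilde\pi^\uparrow_t(\lambda+i\xi)=1$ for all $t$ only when $\xi=0$.*

**Proof.** By (1.3), $\kappa_p^\uparrow(0)=0$ if and only if $p=0$ and $\int_1^\infty\mathbf P(Z_t>0)\,dt/t=\infty$. Together with Lemma 2.2, this gives
$$\psi(\theta)\le q\quad\Longrightarrow\quad\tilde\pi_t^\uparrow(\theta)\le1,\ \text{ with equality for $t>0$ if and only if }\theta\in\Lambda. \tag{2.6}$$

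Let $\lambda\in\Lambda$. Lemma 2.2 shows that $h_\lambda(x)$ is a multiple of $e^{\lambda\cdot x}V^\lambda(x_d)$. This is locally bounded, because $\mathbf P^\lambda$ also satisfies (1.1). Suppose that $\tilde\pi^\uparrow_t(\lambda+i\xi)=1$ for all $t$. Then the ascending factor under $\mathbf P^\lambda$ vanishes at $\xi$, and by Lemma 2.1(a) so does the exponent of $X$ under $\mathbf P^\lambda$. Thus, for each $t$, we have $e^{i\xi\cdot X_t}=1$ almost surely under $\mathbf P^\lambda$, hence under $\mathbf P$. By (1.1), $\xi=0$.

Conversely, assume that $\tilde\pi_t^\uparrow(\lambda)=1$ for all $t$. By (2.6) it suffices to prove $\psi(\lambda)\le q$. Lemma 2.1(c) forces $\pi_1^\uparrow(-H)>0$. So $Z$ is not nonincreasing, and $\mathbf P(Z_t>0)>0$ for all $t>0$.

Take $p>q$. Then $\kappa^\uparrow_p(0)>\kappa^\uparrow_q(0)$, so $\pi_1^{\uparrow,p}\le\pi_1^\uparrow$ and these two measures differ. Hence $\tilde\pi_1^{\uparrow,p}(\lambda)<1$, and $J_p:=\int_0^\infty\pi_t^{\uparrow,p}dt$ satisfies $\tilde J_p(\lambda)<\infty$.

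Since $\tilde J_p(i\xi)=1/\kappa_p^\uparrow(\xi)$, formula (1.3) shows that $\kappa_p^\uparrow(0)J_p$ is an infinitely divisible law with Lévy measure
$$\int_0^\infty e^{-pt}\,\mathbf P(-X_t\in\cdot\,,\,Z_t>0)\,\frac{dt}t .$$
By [21], Theorem 25.17, this measure integrates $e^{-\lambda\cdot y}$ over $\{|y|>1\}$. Therefore
$$\int_1^\infty e^{-pt}F(t)\frac{dt}t<\infty,\qquad\text{where } F(t):=\mathbf E\big[e^{\lambda\cdot X_t};Z_t>0\big]>0 .$$
By independence of increments, $F(jn+s)\ge F(n)^jF(s)$ for integers $j,n\ge1$ and $0<s\le n$. The integral can thus converge only if $F(n)\le e^{pn}$. Letting $p\downarrow q$, we get
$$F(n)\le e^{qn},\qquad n\ge1. \tag{2.7}$$

We finish with Cramér's tilting argument. Take $R$ so large that $Z_1$ takes both signs with positive probability on $\{|X_1|\le R\}$, and put
$$g_R(s):=\mathbf E\big[e^{\lambda\cdot X_1+sZ_1};|X_1|\le R\big].$$
This function tends to infinity as $s\to\infty$. Let $s_R$ minimize it on $[0,\infty)$. The probability law
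$$\ell(dz):=g_R(s_R)^{-1}\,\mathbf E\big[e^{\lambda\cdot X_1+s_RZ_1};|X_1|\le R,\,Z_1\in dz\big]$$
is nondegenerate and compactly supported. Its mean is nonnegative, and is zero if $s_R>0$. By the central limit theorem there is $c>0$ such that, for large $n$,
$$F(n)\ge g_R(s_R)^n\int_{(0,\infty)}e^{-s_Rz}\,\ell^{*n}(dz)\ge c\,g_R(s_R)^ne^{-s_R\sqrt n}.$$
By (2.7), the compact sets $\{s\ge0:g_R(s)\le e^q\}$ are nonempty. They decrease with $R$, so they have a common point $s$. By monotone convergence, $\psi(\lambda+se_d)\le q$, where $e_d=(0,\dots,0,1)$.

If $s>0$, then $\pi_1^\uparrow(-H)>0$ gives $\tilde\pi_1^\uparrow(\lambda+se_d)>\tilde\pi_1^\uparrow(\lambda)=1$, contrary to (2.6). Hence $s=0$. □

### 2.4. A convolution equation

Let $E=\mathbb R^d$ or $E=H$, and let $\mu$ be a finite measure on $\mathbb R^d$. When $E=H$, assume that $\mu$ is carried by $-\overline H$. In both cases $E-\operatorname{supp}\mu\subset E$, so $(\mu*\omega)|_E$ depends only on $\omega|_E$. The following lemma is proved in Appendix B.

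**Lemma 2.5.** *Let $\eta\neq0$ be a Radon measure on $E$ with $\mu*\eta=\eta$ on $E$. Then $\eta=\int\omega\,Q(d\omega)$ for a probability $Q$ on Radon measures on $E$, where $Q$-almost every $\omega$ is nonzero and satisfies*
$$\omega(B-y)=\chi(y)\,\omega(B)\qquad\text{for all Borel }B\subset E\text{ and }y\in\operatorname{supp}\mu . \tag{2.8}$$
*Here $\chi=\chi_\omega\ge0$ is continuous and $\int\chi\,d\mu=1$.*

## 3. The descending factor

In this section we show that every solution has the form $K*v$, and we translate (1.2) into an equation for $v$.

### 3.1. A convolution inequality

**Proposition 3.1.** *Every solution $u$ satisfies*
$$\pi_t^\downarrow*u\le u,\qquad t\ge0. \tag{3.1}$$
*Moreover, every Radon measure on $H$ that satisfies (3.1) is Radon on $\mathbb R^d$.*

**Proof.** Let $j_\varepsilon$ be a smooth probability density supported in the ball of radius $\varepsilon$ about $0$. Let $u^\varepsilon$ be the restriction of $u$ to $\{y_d\ge\varepsilon\}$, which is Radon on $\mathbb R^d$. The function
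$$f(x):=\int j_\varepsilon(y-x)\,u^\varepsilon(dy)$$
is smooth and nonnegative on $\mathbb R^d$.

Let $x_d>2\varepsilon$. Then $\varphi:=j_\varepsilon(\cdot-x)$ is supported in $\{y_d>\varepsilon\}$, and $L^*\varphi\ge0$ outside that set. By (1.2),
$$Lf(x)=\int L^*\varphi\,du^\varepsilon\le\int L^*\varphi\,du\le q\int\varphi\,du=qf(x). \tag{3.2}$$
In the first equality, the term $\int_{|z|>1}f(x+z)\Pi(dz)$ is handled by Tonelli's theorem, which also shows that it is finite. The other terms involve only compactly supported functions of $y$.

Let $\zeta_n\in C_c^\infty$ take values in $[0,1]$ and equal $1$ on the open ball $B_n$ of radius $n$. On $B_n\cap\{x_d>2\varepsilon\}$ we have $L(\zeta_nf)\le Lf\le q\zeta_nf$. Let $T$ be a stopping time, and let $S_n$ be the minimum of $T$, $n$ and the exit time of $x+X$ from this set. Dynkin's formula gives
$$\mathbf E\big[e^{-qS_n}(\zeta_nf)(x+X_{S_n})\big]\le f(x).$$
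By Fatou's lemma, (2.4) holds with $a=2\varepsilon$.

Put $f^\varepsilon:=f\mathbf 1_{\{x_d>2\varepsilon\}}$. Lemma 2.3 gives $\pi_t^\downarrow*f^\varepsilon\le f^\varepsilon$ on $\{x_d>2\varepsilon\}$, and both sides vanish elsewhere. As $\varepsilon\downarrow0$, we have $f^\varepsilon dx\to u$ vaguely on $H$. For $0\le\varphi\in C_c(H)$ the function $\varphi_{\pi_t^\downarrow}$ is nonnegative and continuous, so
$$\int\varphi\,d(\pi_t^\downarrow*u)\le\liminf_{\varepsilon\downarrow0}\int\varphi_{\pi_t^\downarrow}f^\varepsilon dx\le\lim_{\varepsilon\downarrow0}\int\varphi f^\varepsilon dx=\int\varphi\,du .$$
Both measures in (3.1) are carried by $H$, so (3.1) follows.

For the last assertion, use Lemma 2.1(b) to choose a compact $C_0\subset H$ with $\pi_1^\downarrow(C_0)>0$. If $C\subset\overline H$ is compact, then $C+C_0$ is a compact subset of $H$, and
$$\pi_1^\downarrow(C_0)\,u(C)\le(\pi_1^\downarrow*u)(C+C_0)\le u(C+C_0)<\infty.\qquad\square$$

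### 3.2. Solutions are ladder potentials

**Proposition 3.2.** *Let $u$ be a Radon measure on $H$ that satisfies (3.1). Then $u=K*v$ for a unique Radon measure $v$ on $\mathbb R^d$, and $v$ is carried by $\overline H$.*

**Proof.** Let $(\mu,\gamma)$ be an exit pair of $\pi^\downarrow$, and put
$$v_t:=\frac{u-\pi_t^\downarrow*u}t\ge0,\qquad u_t:=\frac1t\int_0^t\pi_s^\downarrow*u\,ds .$$
By (3.1), $\pi_s^\downarrow*u$ increases as $s\downarrow0$. Its limit is $u$, by (3.1) and the weak convergence $\pi_s^\downarrow\to\delta_0$. Hence $u_t\uparrow u$ as $t\downarrow0$.

Convolve the second identity in (2.2) with $u$. The right side is then Radon, so all four terms are, and we obtain
$$\gamma*v_t=u_t-\mu*u_t .$$
In particular $\mu*u_t\le u$. By monotone convergence, $\mu*u\le u$ and $\gamma*v_t\to u-\mu*u$ vaguely on $\mathbb R^d$.

Since $\gamma\ne0$, the measures $v_t$ are uniformly bounded on each compact set. Let $v$ be a vague limit along a sequence $t\downarrow0$. It is carried by $\overline H$. Because $\gamma$ has compact support, we can pass to the limit in the convolution:
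$$\gamma*v=u-\mu*u. \tag{3.3}$$
Iterating (3.3) and using (2.3), we get $u=K*v+\eta$, where $\eta$ is the decreasing limit of $\mu^{*n}*u$. This measure is carried by $H$, and $\mu*\eta=\eta$ on $\mathbb R^d$ by dominated convergence.

We claim that $\eta=0$. Since $K(H)>0$ and $\gamma\le\mu$, formula (2.3) shows that $\operatorname{supp}\mu$ contains a point $y$ with $y_d>0$. If $\eta\ne0$, Lemma 2.5 with $E=\mathbb R^d$ yields a nonzero $\omega$, carried by $H$, that satisfies (2.8). A translate of $\omega$ is nonzero, so $\chi(y)>0$. The support of $\omega$ is then invariant under translation by $-y$, which is impossible for a nonempty subset of $\overline H$. Thus $u=K*v$.

For uniqueness, suppose that $u=K*v$. By (2.3), relation (3.3) then holds for the exit pair of every radius $r$. Dividing it by the mass of $\gamma$ and letting $r\downarrow0$ recovers $v$ from $u$. □

### 3.3. The equation for $v$

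**Proposition 3.3.** *Let $v$ be a Radon measure on $\mathbb R^d$ such that $u=K*v$ is Radon on $\mathbb R^d$ and carried by $H$. Put $w:=v|_H$. Then $u$ solves (1.2) if and only if*
$$\int_H(-A^\uparrow\varphi)\,dw=\int_H\varphi\,d\sigma\qquad\text{for all }0\le\varphi\in C_c^\infty(H). \tag{3.4}$$

**Proof.** Fix such a $\varphi$. The function $g:=-A^\uparrow\varphi$ is smooth, and it belongs to $C_0\cap L^1$ together with all its derivatives. Taking Fourier transforms and using Lemma 2.1(a), we find
$$-A^\downarrow g=q\varphi-L^*\varphi .$$
This function is nonpositive outside $\operatorname{supp}\varphi$. By (2.5),
$$(q\varphi-L^*\varphi)_K=-A^\uparrow\varphi .$$
The positive part of $q\varphi-L^*\varphi$ is $u$-integrable. Tonelli's theorem, applied to the positive and negative parts, therefore gives
$$\int(q\varphi-L^*\varphi)\,du=\int(-A^\uparrow\varphi)\,dv\quad\text{in }[-\infty,\infty).$$
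In particular, one integral converges absolutely if and only if the other does. Finally, $A^\uparrow\varphi$ vanishes outside $H$, because $\pi^\uparrow$ is carried by $-\overline H$. So $v$ may be replaced by $w$. □

## 4. The ascending factor

### 4.1. Solving the equation for $v$

**Proposition 4.1.** *A Radon measure $w$ on $H$ satisfies (3.4) if and only if*
$$w=J*\sigma+\Big(\int_\Lambda e^{\lambda\cdot x}\,m(d\lambda)\Big)dx\qquad\text{on }H, \tag{4.1}$$
*for a Radon measure $m$ on $\mathbb R^d$ carried by $\Lambda$. The measure $m$ is unique.*

**Proof.** Suppose first that (4.1) holds, and let $0\le\varphi\in C_c^\infty(H)$. The function $-A^\uparrow\varphi$ vanishes outside $H$. Its positive part is bounded and compactly supported in $H$, which justifies the exchanges of integrals below. By (2.5),
$$\int(-A^\uparrow\varphi)\,d(J*\sigma)=\int\varphi\,d\sigma .$$
For $\lambda\in\Lambda$, integrate (2.1), with $g=\varphi$ and $\rho=\pi^\uparrow$, against $e^{\lambda\cdot x}dx$. Since $\tilde\pi^\uparrow_s(\lambda)=1$ for all $s$, we get $0=t\int(-A^\uparrow\varphi)e^{\lambda\cdot x}dx$. Integrating in $m$ proves (3.4).

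Now assume (3.4), and let $(\mu,\gamma)$ be an exit pair of $\pi^\uparrow$.

*Step 1: removing the source.* If $0\le\varphi\in C_c^\infty(H)$, then also $0\le\varphi_\gamma\in C_c^\infty(H)$, because $\gamma$ has compact support in $-\overline H$. Insert $\varphi_\gamma$ in (3.4) and use (2.2). This gives
$$w=\gamma*\sigma+\mu*w\qquad\text{on }H.$$
Iterating and using (2.3), we find $w=J*\sigma+\eta$ on $H$. Here $\eta$ is the decreasing limit of $(\mu^{*n}*w)|_H$, and $\mu*\eta=\eta$ on $H$. If $\eta=0$, take $m=0$. Otherwise apply Lemma 2.5 with $E=H$, and fix a pair $(\omega,\chi)$ with the properties stated there.

*Step 2: extending $\omega$ to $\mathbb R^d$.* We first check that $\mu|_{\partial H}=c_0\delta_0$ with $0\le c_0<1$. If $b=\infty$ in Lemma 2.1(c), this follows from (E1). If $b<\infty$, restrict (2.3) to $\partial H$:
$$b^{-1}\delta_0=\sum_{n\ge0}(\mu|_{\partial H})^{*n}*(\gamma|_{\partial H}).$$
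Then $\gamma|_{\partial H}$ is a nonzero multiple of $\delta_0$, and the claim follows.

We have $\int\chi\,d\mu=1$, and $\chi(0)=1$ if $0\in\operatorname{supp}\mu$. Hence there is $a\in\operatorname{supp}\mu$ with $a_d<0$ and $\chi(a)>0$. For a bounded Borel set $B\subset\mathbb R^d$, define
$$\bar\omega(B):=\chi(a)^{-n}\,\omega(B-na),$$
where $n\ge0$ is so large that $B-na\subset H$. By (2.8) the value does not depend on $n$. Thus $\bar\omega$ is a Radon measure on $\mathbb R^d$ that extends $\omega$, and it satisfies (2.8) for all Borel $B\subset\mathbb R^d$.

*Step 3: $\omega$ is an exponential.* Let $\Gamma$ be the set of $y\in\mathbb R^d$ for which $\bar\omega(\cdot-y)$ is a multiple of $\bar\omega$. It is a closed subgroup containing $\operatorname{supp}\mu$, and the multiplier is a continuous homomorphism from $\Gamma$ to $(0,\infty)$. A closed subgroup of $\mathbb R^d$ is the direct sum of a vector space and a discrete lattice. So the multiplier is $e^{-\lambda\cdot y}$ for some $\lambda\in\mathbb R^d$. In particular, $\tilde\mu(\lambda)=\int\chi\,d\mu=1$.

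Let $\xi$ be any vector with $\xi\cdot\Gamma\subset2\pi\mathbb Z$. Since $\gamma\le\mu$, both measures are carried by $\Gamma$, and
$$\tilde\mu(\lambda+i\xi)=1,\qquad \tilde\gamma(\lambda+i\xi)=\tilde\gamma(\lambda)>0 .$$
By (E2), $\tilde\pi_t^\uparrow(\lambda+i\xi)=1$ for all $t$. The choice $\xi=0$ and Lemma 2.4 show that $\lambda\in\Lambda$. The same lemma then shows that $\xi=0$ is the only possible choice, so $\Gamma=\mathbb R^d$. Consequently $e^{-\lambda\cdot x}\bar\omega(dx)$ is translation invariant, and $\omega=ce^{\lambda\cdot x}dx$ on $H$ for some $c>0$.

*Step 4: integrating over $\omega$.* The map $(c,\lambda)\mapsto ce^{\lambda\cdot x}dx|_H$ is continuous and injective on a $\sigma$-compact space, so its inverse is Borel. Let $m$ be the image of $c(\omega)Q(d\omega)$ under $\omega\mapsto\lambda(\omega)$. Then $\eta$ has density $\int_\Lambda e^{\lambda\cdot x}m(d\lambda)$.

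This density is convex and finite almost everywhere in $H$, hence finite everywhere in $H$. So $m$ is Radon, and it is unique by the uniqueness theorem for Laplace transforms. □

### 4.2. Proof of Theorem 1.1

Let $u$ be a solution. By Propositions 3.1 and 3.2, $u=K*v$ with $v$ Radon and carried by $\overline H$. Put $\beta:=v|_{\partial H}$ and $w:=v|_H$. By Propositions 3.3 and 4.1, $w$ has the form (4.1). Since
$$K*(\mathbf 1_He^{\lambda\cdot x}dx)=h_\lambda\,dx,$$
we obtain (1.4). Moreover,
$$0=u(\partial H)=K(\partial H)\,\beta(\partial H).$$
By Lemma 2.1(b), this forces $\beta=0$ when the boundary is not regular.

Conversely, let $u$ be Radon on $H$ and given by (1.4). Define $w$ by (4.1) and put $v:=\beta+w$, so that $u=K*v$. The measure $K*v$ is indeed carried by $H$, since either $K(\partial H)=0$ or $\beta=0$. It satisfies (3.1), because $\pi_t^\downarrow*K\le K$. By Proposition 3.1 it is Radon on $\mathbb R^d$, and then so is $v$, because $K\neq0$. Propositions 4.1 and 3.3 now show that $u$ is a solution.

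Finally, $u$ determines $v$ by Proposition 3.2. It therefore determines $\beta=v|_{\partial H}$, and it determines $m$ by Proposition 4.1. □

## 5. Behaviour at the boundary

### 5.1. Proof of Theorem 1.3

Suppose first that the boundary is not regular. Then $\beta=0$ and $V(\varepsilon)\ge K(\partial H)>0$. Since $u$ is Radon on $\mathbb R^d$, the limit is zero.

Assume now that the boundary is regular. Let $(\mu,\gamma)$ be the exit pair of $\pi^\downarrow$ of radius $r\le1$. By (E1), $\mu(\partial H)=0$. Write $D_\varepsilon:=\{0\le y_d<\varepsilon\}$. From (2.3),
$$\gamma(D_\varepsilon)\le V(\varepsilon)\le\gamma(D_\varepsilon)+\mu(D_\varepsilon)V(\varepsilon).$$
As $\mu(D_\varepsilon)\to0$, it follows that $\gamma(D_\varepsilon)/V(\varepsilon)\to1$.

Using (2.3) again, write
$$u=\gamma*\beta+\gamma*w_r,\qquad w_r:=v|_H+\sum_{n\ge1}\mu^{*n}*v .$$
The measure $w_r$ is carried by $H$. It is Radon on $\mathbb R^d$, because $\gamma*w_r\le u$.

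Let $C$ be the closed $1$-neighbourhood of $\operatorname{supp}\varphi$ in $\mathbb R^{d-1}$. Then
$$\Big|\int_{D_\varepsilon}\varphi(x')\,(\gamma*w_r)(dx)\Big|\le\|\varphi\|_\infty V(\varepsilon)\,w_r\big(C\times(0,\varepsilon)\big)=o(V(\varepsilon)).$$
For the boundary term,
$$\Big|\int_{D_\varepsilon}\varphi(x')\,(\gamma*\beta)(dx)-\gamma(D_\varepsilon)\int\varphi(z')\,\beta(dz)\Big|\le V(\varepsilon)\,\beta(C\times\{0\})\sup_{|x'-y'|\le r}|\varphi(x')-\varphi(y')| .$$
Divide by $V(\varepsilon)$, let $\varepsilon\downarrow0$, and then let $r\downarrow0$. □

### 5.2. Proof of Corollary 1.4

Suppose first that $X$ is symmetric or has mean zero, and that $\psi(\lambda)=0$. In the symmetric case $\mathbf E\cosh(\lambda\cdot X_1)=1$. In the centred case there is equality in Jensen's inequality. Either way $\lambda\cdot X_1=0$ almost surely, so $\lambda=0$ by (1.1). In both cases $Z$ oscillates, so $0\in\Lambda$. Hence $\Lambda=\{0\}$.

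Now assume only that $\Lambda=\{0\}$. For $\varphi\in C_c^\infty(H)$ we have $\int_{\mathbb R^d}L^*\varphi\,dx=0$, and therefore
$$-\int_HL^*\varphi\,dx=\int_{H^c}L^*\varphi\,dx=\int_H\varphi(x)\,\Pi(\{y:y_d\le-x_d\})\,dx .$$
Also, $h_0(x)=V(x_d)$ is harmonic. So the function $f:=C(1+V(x_d))\mathbf 1_H$ is a solution with source $\sigma=C\,\Pi(\{y_d\le-x_d\})\,dx$. The function $u+f$ is nonnegative and is a solution with the same source.

The renewal function $V$ is subadditive and nondecreasing, so $V(\varepsilon)\ge\varepsilon V(1)/2$ for $\varepsilon\le1$. Under either hypothesis of the corollary, it follows that
$$\int_{\{0<x_d<\varepsilon\}}\varphi(x')u(x)\,dx=o(V(\varepsilon)),\qquad\varphi\in C_c(\mathbb R^{d-1}).$$
By Theorem 1.3, $u+f$ and $f$ have the same boundary measure. By Theorem 1.1, they differ by a multiple of $h_0$. □

## Appendix A. Construction of the ladder semigroups

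### A.1. Proof of Lemma 2.1

Fix $\bullet\in\{\downarrow,\uparrow\}$, write $I=I^\bullet$, and take a mesh $\varepsilon>0$. Let $S_n:=-X_{n\varepsilon}$ and $\Sigma:=\{y:-y_d\in I\}$. Let $N$ be the first $n\ge1$ with $S_n\in\Sigma$, and let $P$ be the law of $S_1$.

We recall the proof of the Spitzer–Baxter identity (compare [10], Chapter XVIII). For $0<z<1$ put
$$\nu_z:=\mathbf E\big[z^N\delta_{S_N};N<\infty\big],\qquad g_z:=\mathbf E\sum_{0\le n<N}z^n\delta_{S_n}.$$
Then $\delta_0-\nu_z=g_z*(\delta_0-zP)$. The measure $\nu_z$ is carried by $\Sigma$, and $g_z-\delta_0$ is carried by $\Sigma^c$. Both sets are closed under addition. For small $z$, take logarithms in the convolution algebra of finite signed measures and restrict to $\Sigma$:
$$\log(\delta_0-\nu_z)=-\sum_{n\ge1}\frac{z^n}n\,P^{*n}|_\Sigma .$$
For $s\ge0$, the function $\phi(y):=e^{-i\xi\cdot y-s|y_d|}$ is bounded and multiplicative on $\Sigma\cup\{0\}$. Hence, for small $z$ and then by analyticity for all $z<1$,
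$$1-\nu_z(\phi)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\,\mathbf E[\phi(S_n);S_n\in\Sigma]\Big). \tag{A.1}$$

Let $a_\varepsilon:=1-\mathbf Ee^{-\varepsilon N}>0$. For $p>0$ and $z=e^{-p\varepsilon}$, define
$$\rho_t^{\varepsilon,p}:=e^{-t/a_\varepsilon}\sum_{j\ge0}\frac{(t/a_\varepsilon)^j}{j!}\,\nu_z^{*j}. \tag{A.2}$$
Then $\rho_t^{\varepsilon,p}(\phi)=\exp\big(-t(1-\nu_z(\phi))/a_\varepsilon\big)$. By (A.1),
$$\frac{1-\nu_z(\phi)}{a_\varepsilon}=\exp\Big(\varepsilon\sum_{n\ge1}\Phi(n\varepsilon)\Big),\qquad \Phi(t):=\frac1t\,\mathbf E\big[e^{-t}-e^{-pt+i\xi\cdot X_t-s|Z_t|};Z_t\in I\big].$$

Since $\mathbf E[|X_t|\wedge1]=O(\sqrt t)$, we have $|\Phi(t)|\le Ct^{-1/2}e^{-ct}$ for some $c>0$, locally uniformly in $\xi$. The function $\Phi$ is also continuous at almost every $t$. Indeed, $X$ is almost surely continuous at a fixed $t$. If $Z$ is compound Poisson, it is almost surely constant near $t$. Otherwise $\mathbf P(Z_t=0)=0$ for almost every $t$ ([4], Proposition I.15).

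The Riemann sums therefore converge to $\int_0^\infty\Phi$. By Lévy's continuity theorem, $\rho_t^{\varepsilon,p}$ converges weakly as $\varepsilon\downarrow0$ to a measure $\pi_t^{\bullet,p}$, carried by $\overline\Sigma$, with
$$\int e^{-i\xi\cdot y-s|y_d|}\,\pi_t^{\bullet,p}(dy)=e^{-t\kappa_p^\bullet(\xi,s)},\qquad \kappa_p^\bullet(\xi,s):=\exp\int_0^\infty\Phi(t)\,dt . \tag{A.3}$$
These measures form a weakly continuous semigroup, and $\kappa_p^\bullet(\xi,0)$ is given by (1.3).

The measures (A.2) decrease in $p$, and so do their limits. For $q>0$, the convergence as $p\downarrow q$ follows from (A.3). For $p=0$, define $\pi_t^{\bullet,0}$ as the increasing limit of $\pi_t^{\bullet,p}$. This is a semigroup of sub-probability measures. It is weakly continuous, because $\pi_t^{\bullet,0}\ge\pi_t^{\bullet,1}\to\delta_0$ as $t\downarrow0$. Integrating the Fourier transforms against $e^{-t}dt$ shows that its exponent is $\lim_{p\downarrow0}\kappa_p^\bullet$.

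It suffices to prove (a)–(c) for positive killing rates $p$, since they pass to the limit $p\downarrow 0$.

(a) By Frullani's integral,
$$\kappa_p^\downarrow\kappa_p^\uparrow=\exp\int_0^\infty\big(e^{-t}-e^{-(p+\Psi)t}\big)\frac{dt}t=p+\Psi .$$

(b) By (1.1), $\mathbf P(Z_t<0)>0$ for all $t>0$. Hence $\kappa_p^\downarrow(0,1)>\kappa_p^\downarrow(0,0)$, which gives $\pi_t^{\downarrow,p}(H)>0$. As $s\to\infty$, the left side of (A.3) tends to the Fourier transform of the restriction to $\partial H$. At $\xi=0$,
$$\kappa_p^\downarrow(0,s)\ \uparrow\ \exp\int_0^\infty\big(e^{-t}\mathbf P(Z_t\le0)-e^{-pt}\mathbf P(Z_t=0)\big)\frac{dt}t .$$
This limit is infinite exactly when the boundary is regular.

(c) Put $b:=\exp\int_0^\infty e^{-t}\mathbf P(Z_t>0)\,dt/t\in[1,\infty]$. If $b=\infty$, then $\kappa_p^\uparrow(0,s)\to\infty$ as $s\to\infty$, and $\partial H$ has no mass. If $b<\infty$, dominated convergence gives $\kappa_p^\uparrow(\xi,s)\to b$ for every $\xi$. The restriction to $\partial H$ is then $e^{-bt}\delta_0$. □

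### A.2. Proof of Lemma 2.2

Take $p>q$ and put $p':=p-\psi(\theta)>0$. We mark with a superscript $\theta$ the objects built under $\mathbf P^\theta$. Changing measure at the stopping time $\varepsilon N$ gives
$$e^{-\theta\cdot y}\,\nu_{e^{-p\varepsilon}}(dy)=\nu^\theta_{e^{-p'\varepsilon}}(dy).$$
By (A.2),
$$e^{-\theta\cdot y}\rho_t^{\varepsilon,p}(dy)=\rho_{c_\varepsilon t}^{\varepsilon,p',\theta}(dy),\qquad c_\varepsilon:=a_\varepsilon^\theta/a_\varepsilon .$$
Choose a sequence $\varepsilon\downarrow0$ along which $c_\varepsilon\to c\in[0,\infty]$. The constant $c$ does not depend on $p$ or $t$.

The left side converges vaguely to $e^{-\theta\cdot y}\pi_t^{\bullet,p}(dy)$. The right side converges to $\pi_{ct}^{\bullet,p',\theta}$, understood as $\delta_0$ if $c=0$ and as $0$ if $c=\infty$. For $t>0$ the mass of $\pi_t^{\bullet,p}$ lies strictly between $0$ and $1$, so $0<c<\infty$. Now let $p\downarrow q$ and use monotone convergence. □

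### A.3. Proof of Lemma 2.3

If $f$ satisfies (2.4), so does $f\wedge M$ for every constant $M>0$. We may therefore assume that $f$ is bounded.

Take $p>q$, $z=e^{-p\varepsilon}$ and $\alpha>0$. Let $T_j$ be the $j$th weak descending ladder time of $Z$ observed on the grid $\varepsilon\mathbb Z_+$, with $T_0=0$. Then
$$\nu_z^{*j}=\mathbf E\big[e^{-pT_j}\delta_{-X_{T_j}};T_j<\infty\big].$$

On the event $\{T_j<\infty,\ x_d+Z_{T_j}>a+\alpha\}$, the process $x_d+Z$ exceeds $a+\alpha$ at every grid time up to $T_j$. If in addition $\tau\le T_j$, then $Z$ rises by more than $\alpha$ between $\tau$ and the next grid time. By the strong Markov property at $\tau$, this has probability at most
$$r_\varepsilon:=\mathbf P\Big(\sup_{s\le\varepsilon}Z_s>\alpha\Big),$$
which tends to $0$ as $\varepsilon\downarrow0$. Applying (2.4) with $T=T_j$, we obtain for every $j$
$$\int_{\{x_d-y_d>a+\alpha\}}f(x-y)\,\nu_z^{*j}(dy)\le f(x)+\|f\|_\infty r_\varepsilon .$$

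By (A.2), the same bound holds with $\rho_t^{\varepsilon,p}$ in place of $\nu_z^{*j}$. The integrand, including the indicator, is nonnegative and lower semicontinuous. Letting $\varepsilon\downarrow0$ therefore bounds the corresponding integral against $\pi_t^{\downarrow,p}$ by $f(x)$. Finally, let $\alpha\downarrow0$ and $p\downarrow q$. □

## Appendix B. The extreme point argument

We prove Lemma 2.5. Choose a strictly positive continuous function $f$ on $E$ with $\eta(f)=1$. Let $\mathcal C$ be the set of Radon measures $\omega$ on $E$ such that
$$\omega(f)\le1\qquad\text{and}\qquad\mu*\omega\le\omega\ \text{ on }E.$$
Integrals of nonnegative continuous functions are vaguely lower semicontinuous, so both conditions are vaguely closed. Thus $\mathcal C$ is convex, compact and metrizable.

By Choquet's theorem ([19], Section 3), every point of such a set is the barycentre of a probability carried by its extreme points. Let $Q$ be such a probability for $\eta$. Since $\eta(f)=\int_Ef\,d(\mu*\eta)=1$, for $Q$-almost every $\omega$ we have $\omega(f)=1$ and $\mu*\omega=\omega$ on $E$.

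Fix an extreme point $\omega$ with these two properties. For a Borel set $D\subset\mathbb R^d$ put $\omega_D:=((\mu|_D)*\omega)|_E$. Convolutions commute, and $E-\operatorname{supp}\mu\subset E$, so $\mu*\omega_D=\omega_D$ on $E$. Also $\omega=\omega_D+\omega_{D^c}$. By extremality, $\omega_D$ is a multiple of $\omega$.

Choose $0\le\varphi_0\in C_c(E)$ with $\omega(\varphi_0)=1$, and set
$$\chi(y):=\int\varphi_0(x+y)\,\omega(dx),\qquad y\in\operatorname{supp}\mu .$$
Testing against $\varphi_0$ identifies the multiple as $\int_D\chi\,d\mu$. Hence, for every $\varphi\in C_c(E)$ and every $D$,
$$\int_D\Big(\int\varphi(x+y)\,\omega(dx)\Big)\mu(dy)=\omega(\varphi)\int_D\chi(y)\,\mu(dy).$$
Both integrands are continuous in $y\in\operatorname{supp}\mu$. It follows that $\int\varphi(x+y)\,\omega(dx)=\chi(y)\omega(\varphi)$ for all such $y$, which is (2.8). Taking $D=\mathbb R^d$ gives $\int\chi\,d\mu=1$. □
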